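\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{custom}{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\IH}{I\!H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Gr}{Gr}
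\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\subjclass[2020]{14D05, 14N05 (primary), 14N30, 14J45, 14C30 (secondary).}
\keywords{Vanishing cycle, Lefschetz pencil, dual variety, conormal variety, monodromy}

\begin{document}
\title{Projective Manifolds without Vanishing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex projective manifolds of even dimension whose hyperplane sections have no vanishing cohomology. We classify those whose Picard group is not generated by the hyperplane class and show that the others are Fano manifolds of large index. This gives complete lists in dimensions four and six. We also prove that every embedding of a non-uniruled manifold of dimension $n\neq 1,5,7$ has an infinite monodromy group.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

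\section{Introduction}
Comparing the topology of a projective manifold with that of a hyperplane section is one of the oldest methods of algebraic geometry. It goes back to Picard and Lefschetz; see \cite{Lam81} for a modern account. Let $X\subseteq\PP^N$ be a complex projective manifold of dimension $n\geq2$ with hyperplane class $H$, and let $Y$ be a smooth hyperplane section. The rational homology of $Y$ is determined by that of $X$, except for the space of \emph{vanishing cycles}
\[
V(X)\,:=\,\ker\big(H_{n-1}(Y,\Q)\longrightarrow H_{n-1}(X,\Q)\big).
\]
Many applications of Lefschetz pencils require this space to be non-zero, which raises the problem of describing the exceptions.

If $n$ is odd, then $V(X)=0$ exactly when the dual variety $X^\vee$ is not a hypersurface \cite[Exp.~XVIII, 6.3]{SGA7}. Beltrametti--Fania--Sommese \cite{BFS92} reduced the description of such manifolds to the case of Fano manifolds with $\Pic X=\Z H$. If $n$ is even, the vanishing cycles can be zero although $X^\vee$ is a hypersurface, as the Veronese surface shows. Zak \cite{Zak73} settled the case of surfaces in 1973. In 1986, Lanteri--Struppa \cite{LS86} treated the dimensions $2$, $3$, and $5$ completely and dimension $4$ partially. To our knowledge, no classification has been obtained in any even dimension $n\geq4$.

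In this article, we solve the problem for every even $n$, up to the same reduction as in the odd case. We write $Q^k$ for a smooth quadric of dimension $k$ and $\df F=N-1-\dim F^\vee$ for the \emph{defect} of a manifold $F\subseteq\PP^N$. A linear space of dimension $k$ has defect $k$. Our main result is the following.

\begin{custom}[Theorem~\ref{thm main}]
Let $n=2m$. If $\Pic X\neq\Z H$, then $V(X)=0$ if and only if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a fibration $X\to B$ with $0<\dim B<n$ whose general fiber $F$ satisfies $\df F\geq\dim B$ and $-K_F=jH|_F$ with $j\geq m+1$.
\item $(X,H)\cong(\PP^b\times Q^{n-b},\cO(1,1))$ with $1\leq b\leq m-1$.
\item $X$ is the blow-up of $\PP^n$ along a possibly empty linear subspace of codimension at least two, polarized by the quadrics containing that subspace.
\end{enumerate}
If $\Pic X=\Z H$ and $V(X)=0$, then $-K_X=jH$ with $j\geq m+1$. If moreover $X^\vee$ is a hypersurface, then $j-m$ divides $m$.
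\end{custom}

For $n\leq 6$, the Fano manifolds in question are known, and we obtain complete lists. We give the one for fourfolds here and refer to Corollary~\ref{cor six} for sixfolds.

\begin{custom}[Corollary~\ref{cor four}]
A fourfold $X$ has $V(X)=0$ if and only if it is fibered over a curve or a surface with a linear space as general fiber, or it is one of $\PP^4$, $Q^4$, a linear section of $\Gr(2,5)$, $\PP^1\times Q^3$, the Veronese variety $v_2(\PP^4)$, and the projection of $v_2(\PP^4)$ from one of its points.
\end{custom}

For even $n$, the monodromy group acting on $V(X)$ is finite only if $V(X)=0$. For odd $n$, non-trivial finite groups occur. Our second result shows that they impose a similar restriction on $X$.

\begin{custom}[Theorem~\ref{thm finite}]
Suppose that the monodromy group of $X$ is finite. Then $K_X+tH$ is not pseudoeffective, where $t=n/2$ for even $n$ and $t=(n-9)/2$ for odd $n$.
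\end{custom}

We would like to stress what remains open. We do not list the manifolds with $\Pic X=\Z H$ and $V(X)=0$ for $n\geq8$; this would include the unknown list of such manifolds of positive defect. Also, Theorem~\ref{thm finite} does not decide whether finite monodromy forces uniruledness for $n=5,7$.

\subsection*{Applications and related work.}
Katz proved that $V(X)\neq0$ after a Veronese embedding of large degree \cite[Exp.~XVIII, 6.4]{SGA7}. Dimca--Saito \cite[Theorem~6]{DS} showed that it suffices for $H$ to be a sum of two very ample classes, the only exception being $v_2(\PP^n)$ with $n$ even. By Theorem~\ref{thm main}, it suffices that $X$ is not covered by lines, with the same exception.

Threefolds with finite monodromy were listed by Lvovski \cite{Lvo22}, who built on Sommese's classification of threefolds with $H^0(K_X+H)=0$; see also \cite{Fed25}. Together with this list, Theorem~\ref{thm finite} gives a Noether--Lefschetz theorem for Hodge classes that holds for every embedding of a non-uniruled manifold of dimension $n\neq5,7$, see Corollary~\ref{cor NL}.

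Our starting point is the classical fact that a degenerate isolated singularity carries vanishing cycles that meet each other. If $V(X)=0$, the divisor of degenerate Hessians on the conormal variety is therefore contracted in $X^\vee$. The main new step is to show that the contracted fibers are linear spaces or quadrics. Our treatment of extremal rays follows Beltrametti--Sommese--Wi\'sniewski \cite{BSW92}, and we use the classification of conic-connected manifolds by Ionescu--Russo \cite{IR10}, as well as their method of breaking conics.

\subsection*{Outline.}
Section~\ref{section tools} collects the necessary facts on vanishing cycles, conormal varieties, and rational curves. In Section~\ref{section contact}, we determine the contracted fibers of the Hessian divisor. Section~\ref{section main} contains the proof of the main theorem and the lists in low dimensions. Finite monodromy groups are the subject of Section~\ref{section finite}, which ends with some open problems.

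\section{Dual varieties and vanishing cycles}\label{section tools}
In this section, we fix the notation and recall the results that we need. Throughout, $X\subseteq\PP^N$ is smooth and connected of dimension $n\geq2$, and $K=K_X$. A \emph{fibration} is a surjective morphism with connected fibers onto a normal projective variety. The space $V=V(X)$ and the defect depend only on the pair $(X,H)$. We allow $X$ to lie in a hyperplane, so we may and will assume that $N\geq n+2$.

\subsection{Vanishing cycles}
The following facts can be found in \cite{Lam81}. The space $V$ is spanned by the vanishing cycles of a Lefschetz pencil. In particular, $V=0$ if $\df X>0$. Up to sign, these cycles are conjugate under the \emph{monodromy group} $G\subseteq\mathrm{GL}(V)$. The intersection form is non-degenerate on $V$, and $G$ acts absolutely irreducibly if $V\neq0$. For odd $n$, the vanishing cycles are non-zero and $G$ is generated by the associated reflections. For even $n$, it is generated by transvections, so that it is finite only if $V=0$. Finally, the number of singular members of a Lefschetz pencil is
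\begin{equation}\label{eq class}
\big(b_n(X)-b_{n-2}(X)\big)+2\dim V(X)+\dim V(Y),
\end{equation}
and all three summands are non-negative.

\begin{lemma}\label{lem isolated}
If $V=0$, then every isolated singular point of a hyperplane section of $X$ is an ordinary double point.
\end{lemma}
\begin{proof}
The Coxeter--Dynkin diagram of an isolated hypersurface singularity is connected \cite[\S3]{AGV}. If the Milnor number is at least two, the Milnor fiber thus contains two cycles with non-zero intersection number. The Milnor fiber is an open subset of a nearby smooth hyperplane section, so these cycles define non-zero rational classes there. They lie in a ball in $X$ and hence belong to $V$.
\end{proof}

\subsection{The conormal variety and the Hessian divisor}
We refer to \cite{Tev05} for the material in this subsection. The \emph{conormal variety}
\[
\cN\,:=\,\big\{(x,f)\in X\times(\PP^N)^\vee \;\big|\; f\text{ is tangent to $X$ at }x\big\}
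\]
is smooth of dimension $N-1$. The first projection $\pi\colon\cN\to X$ is a projective bundle with fibers of dimension $N-n-1\geq1$. The second projection $\varphi$ has image $X^\vee$, and it is birational onto $X^\vee$ if $\df X=0$. We put $\eta:=\varphi^*\cO(1)$ and suppress $\pi^*$ from the notation.

The Hessian of $f$ at $x$ defines a symmetric map $q\colon T_X\to\Omega_X(H+\eta)$ on $\cN$. The scheme $\varphi^{-1}(f)$ is mapped isomorphically by $\pi$ onto the singular scheme of $X\cap f$, and we identify the two. Its Zariski tangent space at $x$ is the kernel of $q$. The generic corank of $q$ equals $\df X$.

\begin{definition}
If $\df X=0$, the \emph{Hessian divisor} is $R:=\dv(\det q)\subseteq\cN$. A component of $R$ is \emph{horizontal} if it dominates $X$.
\end{definition}

The canonical bundle formula for $\pi$ gives $K_\cN\sim 2K+(n+1)H-(N-n)\eta$. Hence
\begin{equation}\label{eq R}
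R\,\sim\,2K+n(H+\eta)\qquad\text{and}\qquad K_\cN\,\sim\,R+H-N\eta.
\end{equation}
As $R$ has degree $n$ on the fibers of $\pi$, horizontal components always exist.

For positive defect, we use the following result.

\begin{theorem}[{\cite{Ein86,BFS92}}]\label{thm BFS}
Let $\delta=\df X>0$. Then there is a fibration $X\to B$, where $B$ may be a point, whose general fiber $F$ satisfies $\Pic F=\Z H|_F$, $-K_F=\frac{n+\delta+2}{2}H|_F$, and $\df F=\delta+\dim B$.
\end{theorem}

\subsection{Rational curves}\label{section curves}
We call a line $\ell\subseteq X$ \emph{covering} if it belongs to an irreducible component of the Hilbert scheme of lines whose members cover $X$. We fix such a component and denote by $\Sigma_x(\ell)$ the union of its members through $x$. Every line through a general point of $X$ is covering. We will use the following facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Let $S$ be $X$ or a prime divisor in $X$. A smooth rational curve $C\subseteq S$ meeting the smooth locus of $S$ moves in $S$ in a family of dimension at least $-K_S\cdot C+\dim S-3$ \cite[II.1.3]{Kol96}.
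\item\label{R2} If $\ell$ is covering, then $\dim\Sigma_x(\ell)\geq-K\cdot\ell-1$ for all $x\in X$, and all curves in $\Sigma_x(\ell)$ are numerically proportional to $\ell$ \cite[II.4.21]{Kol96}.
\item\label{R3} For the contraction of an extremal ray of length $l$, every component $\Phi$ of a non-trivial fiber satisfies $\dim\Phi+\dim\mathrm{Exc}\geq n+l-1$, where $\mathrm{Exc}$ is the exceptional locus \cite[Theorem~1.1]{Wis91}.
\item\label{R4} If $F\subseteq\PP^N$ is a manifold of positive dimension with $-K_F=jH|_F$, then $j\leq\dim F+1$. It is a linear space if $j=\dim F+1$ and a quadric if $j=\dim F$ \cite{KO73}.
\end{enumerate}

A manifold is \emph{conic-connected} if two general points lie on a smooth conic contained in it.

\begin{theorem}[{\cite[Theorem~2.2]{IR10}}]\label{thm IR}
Let $X$ be conic-connected with $\Pic X\neq\Z H$. Then $(X,H)$ is as in case~\textup{(c)} of Theorem~\ref{thm main}, or it is a Segre product of two projective spaces, or a hyperplane section of such a product.
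\end{theorem}

\section{Contact loci of the Hessian divisor}\label{section contact}
In this section, we assume that $n=2m$, that $\df X=0$, and that $V=0$.

Let $E$ be a component of $R$. By Lemma~\ref{lem isolated}, no point of $E$ is isolated in its $\varphi$-fiber. Positive-dimensional components of fibers lie in $R$, so those through a general point of $E$ lie in $E$. Therefore
\[
k\,=\,k(E)\,:=\,\dim E-\dim\varphi(E)\,\geq\,1.
\]
We denote by $a=a(E)$ the multiplicity of $E$ in $R$. The \emph{contact locus} $Z\subseteq X$ of $E$ is the reduced union of the $k$-dimensional components of $\varphi^{-1}(t)$, for a general point $t$ of $T:=\varphi(E)$. We call $E$ a \emph{conic component} if $Z$ is a smooth conic with $-K\cdot Z=n+1$ and $E\cdot Z=-2$.

\begin{prop}\label{prop contact}
Suppose that $R$ has no conic component. Then each component $E$ of $R$ is of one of the following types.
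\begin{enumerate}
\item[\textup{(L)}] $Z$ is a linear space and $a=k+1$.
\item[\textup{(Q)}] $Z$ is a quadric and $a=k\geq2$.
\end{enumerate}
In both cases, every line $\ell\subseteq Z$ has $-K\cdot\ell=m+a/2$, and $\ker q=T_xZ$ at a general point of $E$.
\end{prop}

We prepare the proof by passing to a slice. Choose a general linear subspace $U\subseteq(\PP^N)^\vee$ of dimension $k+2$, which is the codimension of $T$, and take for $t$ a point of $U\cap T$. By Bertini's theorem, $M:=\varphi^{-1}(U)$ is smooth of dimension $k+1$. The components $Z_i$ of $Z$ are prime divisors in $M$. Each of them lies in a component $E_i$ of $R$ with image $T$, and we write $a_i:=a(E_i)$.

\begin{lemma}\label{lem slice}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Z$ is a hypersurface in a linear subspace $\Lambda\cong\PP^{k+1}$ of $\PP^N$.
\item The scheme $\varphi^{-1}(t)$ is reduced at the generic point of each $Z_i$. In particular, $q$ has corank $k$ there and $a_i\geq k$.
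\item Let $D:=\deg Z$. Then $\cO_M(-Z)|_Z\cong\cO_Z((D-1)H+\Pi)$ for an effective Cartier divisor $\Pi$ on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose local coordinates $(w,u)$ centered at $t$ such that $T=\{u=0\}$ and $U=\{w=0\}$, and such that $u_0,\dots,u_{k+1}$ restrict to affine coordinates on $U$. Represent the hyperplanes near $t$ by linear forms $f(w,u)$ with $f(0,u)=f(0,0)+\sum u_jg_j$. Let $\Lambda$ be the common zero set of $f(0,0)$ and the forms $\frac{\partial f}{\partial w_\alpha}(0,0)$. It has dimension $k+1$, and the $g_j$ are homogeneous coordinates on it. On $\cN$, both $f(x)$ and its derivative along $X$ vanish. This gives
\begin{equation}\label{eq legendre}
\sum_\alpha\frac{\partial f}{\partial w_\alpha}(x)\,dw_\alpha+\sum_j\frac{\partial f}{\partial u_j}(x)\,du_j\,=\,0\qquad\text{on }\cN.
\end{equation}

At a general point of $Z_i$, the map $E_i\to T$ is a submersion. So $\cN$ has local coordinates $(w,s,z)$ with $E_i=\{z=0\}$, and the $u_j$ generate an ideal $(z^{\mu})$ with $\mu\geq1$. Comparing the coefficients of $dw_\alpha$ in \eqref{eq legendre}, we see that $z^\mu$ divides $\frac{\partial f}{\partial w_\alpha}(x)$. Hence the divisor $\mu Z_i\subseteq M$, viewed as a subscheme of $X$, is generically contained in $\Lambda$. As it has no embedded points, it is contained in $\Lambda$. This proves (1).

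Suppose that $\mu\geq2$. Then the subscheme $2Z_i$ of $M$ coincides with the hypersurface $2Z_i$ of $\Lambda$. Thus $Z_i$ has the same conormal bundle in $M$ and in $\Lambda$, and this bundle is anti-ample. But some $u_j$ vanishes to order exactly $\mu$ along $Z_i$ and defines a non-zero section of its $\mu$-th power. This contradiction proves (2).

For (3), let $z$ be a local equation of the reduced divisor $Z\subseteq M$ near an arbitrary point, and write $u_j=zv_j$. The $v_j$ define sections of $\cO_M(-Z)|_Z$, and by (2) they do not all vanish on any $Z_i$. We may assume that $g_0\neq0$ at the point and put $x_j:=g_j/g_0$. On $M$, equation \eqref{eq legendre} reads $\sum x_j\,du_j=0$. Hence $\gamma:=\sum x_ju_j$ satisfies $d\gamma=\sum u_j\,dx_j$. Both $\gamma$ and $d\gamma$ vanish along $Z$, so $\gamma=z^2\gamma'$ with $\gamma'$ regular. We obtain
\[
\sum x_jv_j\,=\,z\gamma'\qquad\text{and}\qquad\sum v_j\,dx_j\,=\,2\gamma'\,dz+z\,d\gamma'.
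\]
By the first equation, $\sum v_j\,dg_j$ is a section of $\Omega_\Lambda(1)|_Z\otimes\cO_M(-Z)$. By the second, its image in $\Omega_Z(1)\otimes\cO_M(-Z)$ is zero. Since $Z$ is reduced, the sequence
\[
0\longrightarrow\cO_Z(-D)\longrightarrow\Omega_\Lambda|_Z\longrightarrow\Omega_Z\longrightarrow0
\]
is exact. We thus get a section of $\cO_Z(1-D)\otimes\cO_M(-Z)$ that is non-zero on every $Z_i$. Its divisor is $\Pi$.
\end{proof}

\begin{lemma}\label{lem rigid}
Let $\Delta$ be an effective Cartier divisor on an integral projective variety $S$. Suppose that every component of $\Delta$ is covered by curves $C$ with $\Delta\cdot C<0$. Then $h^0(S,\cO_S(\Delta))=1$.
\end{lemma}
\begin{proof}
The hypothesis passes to the normalization, so we may assume that $S$ is normal. Let $g$ be a non-constant rational function with $\dv g+\Delta\geq0$, and let $\tau>0$ be minimal with $\dv g+\tau\Delta\geq0$. This effective $\Q$-Cartier divisor omits some component of $\Delta$. It therefore has non-negative degree on the curves through a general point of that component. This is impossible, since it is numerically equivalent to $\tau\Delta$.
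\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop contact}]
We proceed by induction on $k$. Write
\[
R|_M\,=\,\sum_ia_iZ_i+\Delta,
\]
where $\Delta$ is effective and has no component in $Z$. Number the components so that $a_1$ is maximal among the $a_i$.

We first check that $\Delta|_{Z_1}$ satisfies the hypothesis of Lemma~\ref{lem rigid}. Let $\Delta_0$ be a component of $\Delta$ that meets $Z_1$. It lies in a component $E'$ of $R$ with $t\in\varphi(E')$, and so $T\subseteq\varphi(E')$ as $t$ is general. Equality would force $\Delta_0\subseteq Z$, because $T\cap U$ is finite. Hence $k(E')<k$. By induction, $E'$ is covered by lines $\ell$ that are contracted by $\varphi$ and have $R\cdot\ell<0$.

Such a line through a general point of $\Delta_0$ lies in $M$ and is disjoint from $Z$, so $\Delta\cdot\ell<0$. Passing to limits, we find a contracted line $\ell\subseteq M$ with $\Delta\cdot\ell<0$ through every point of $\Delta_0$. If the point lies in $Z_1$, then $\ell$ is contained in $\Supp\Delta\cap\varphi^{-1}(t)$. This set has dimension at most $k-1$, so every component of $\Delta|_{Z_1}$ is a component of it. Each component of $\Delta|_{Z_1}$ is thus covered by such lines, and Lemma~\ref{lem rigid} yields
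\begin{equation}\label{eq rigid}
h^0\big(Z_1,\cO(\Delta)|_{Z_1}\big)\,=\,1.
\end{equation}

Next, we apply adjunction to $Z$, once in $M$ and once in $\Lambda$. As $\eta$ is trivial on $Z$, formula \eqref{eq R} gives $(R+H+Z)|_Z\sim(D-k-2)H$. With Lemma~\ref{lem slice}(3), we obtain on $Z_1$ the relation
\begin{equation}\label{eq key}
\Delta\,\sim\,cH+(a_1+1)\Pi+\sum_{i\neq1}(a_1-a_i)Z_i,\qquad c:=(a_1+2)(D-1)-(k+2).
\end{equation}
By \eqref{eq rigid}, we must have $c\leq0$. Since $a_1\geq k$, this shows $D\leq2$. So $Z_1$ is a linear space or an integral quadric. On these varieties every non-zero effective Cartier divisor moves, and therefore $\Delta|_{Z_1}=0$.

If $D=1$, then \eqref{eq key} gives $(a_1+1)\deg\Pi=k+2$. As $a_1\geq k\geq1$, we get $\deg\Pi=1$ and $a_1=k+1$. If $D=2$, then $c\leq0$ forces $a_i=k$ for all $i$. We may then take any component for $Z_1$, and \eqref{eq key} gives $\Pi=0$. In both cases, $Z|_Z\sim-H$ and $R=aZ$ near $Z$ in $M$. By \eqref{eq R}, every curve $C\subseteq Z$ satisfies
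\[
2(K+mH)\cdot C\,=\,-a\,H\cdot C.
\]
In particular, $a$ is even if $Z$ contains a line. So if $D=2$ and $k=1$, then $Z$ is a smooth conic and $E$ is a conic component, which we have excluded. The statement on $\ker q$ is Lemma~\ref{lem slice}(2).
\end{proof}

It remains to understand conic components.

\begin{prop}\label{prop conic}
Suppose that $R$ has a conic component. Then $X$ is conic-connected, or it contains two covering lines $\ell,\ell'$ with $-K\cdot\ell-K\cdot\ell'=n+1$.
\end{prop}
\begin{proof}
Let $E$ be a conic component, $C$ its contact locus, and $S:=\pi(E)$. Either $S=X$, or $S$ is a prime divisor and $E=\pi^*S$. In the second case, $S\cdot C=-2$ and hence $-K_S\cdot C=n+3$. By \ref{R1}, the conic $C$ moves in a family covering $S$, of dimension at least $2n-2$ in the first case and $2n-1$ in the second.

Assume that $X$ is not conic-connected. In both cases, the evaluation map from the two-pointed family to $S\times S$ then has positive-dimensional fibers. Let $x,y$ be general points of a general member of the family. By bend and break \cite[II.5]{Kol96}, the conics through $x$ and $y$ degenerate to a sum of two lines $\ell+\ell'$ in $S$ that contains both points. If $x$ and $y$ lay on the same line, then $X$ would contain the general secant of the conic and thus its plane. This is impossible, as $K\cdot C$ is odd. Hence each of $\ell$ and $\ell'$ passes through a general point of $S$. For $S=X$, this is the claim.

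Now let $S$ be a divisor. By \ref{R1}, the deformations of $\ell$ and $\ell'$ through a general point of $S$ sweep out two cones whose dimensions add up to at least $-K_S\cdot C-2=n+1$. These cones lie in the manifold $X$ and have the same vertex, so they share a line. Then $\ell$ and $\ell'$ are numerically equivalent, which again contradicts the parity of $K\cdot C$.
\end{proof}

\section{The classification in even dimensions}\label{section main}
In this section, we prove our main result.

\begin{theorem}\label{thm main}
Let $n=2m$. If $\Pic X\neq\Z H$, then $V(X)=0$ if and only if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a fibration $X\to B$ with $0<\dim B<n$ whose general fiber $F$ satisfies $\df F\geq\dim B$ and $-K_F=jH|_F$ with $j\geq m+1$.
\item $(X,H)\cong(\PP^b\times Q^{n-b},\cO(1,1))$ with $1\leq b\leq m-1$.
\item $X$ is the blow-up of $\PP^n$ along a possibly empty linear subspace of codimension at least two, polarized by the quadrics containing that subspace.
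\end{enumerate}
If $\Pic X=\Z H$ and $V(X)=0$, then $-K_X=jH$ with $j\geq m+1$. If moreover $X^\vee$ is a hypersurface, then $j-m$ divides $m$.
\end{theorem}

Note that (a) holds whenever $X$ has a fibration over a positive-dimensional base whose general fiber is a linear space of dimension at least $m$.

\subsection{Sufficiency of the conditions}

\begin{lemma}\label{lem sufficient}
In each of the cases \textup{(a)}, \textup{(b)}, and \textup{(c)}, we have $V=0$.
\end{lemma}
\begin{proof}
In case (a), we may assume that $\df X=0$. Denote the fibration by $\psi$, and let $B^\circ\subseteq B$ be a smooth dense open set over which the fibers are smooth of defect at least $\dim B$. The hyperplanes tangent to one of these fibers form a set of dimension at most $N-1$. Let $(x,f)\in\cN$ be general, and let $g$ be a general hyperplane close to $f$. It is transversal to all fibers over $B^\circ$.

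Let $O\subseteq B^\circ$ be a small ball around $\psi(x)$. By Ehresmann's theorem, the pair $(\psi^{-1}(O),\psi^{-1}(O)\cap g)$ is homotopy equivalent to $(F,F\cap g)$. The vanishing cycle at $x$ therefore comes from a class in the kernel of
\[
H_{n-1}(F\cap g,\Q)\longrightarrow H_{n-1}(F,\Q).
\]
Since $n-1>\dim F-1$, this map is injective by the weak and hard Lefschetz theorems. So one vanishing cycle is zero, and hence all of them are.

In case (b), and in case (c) with a center of dimension $s\geq0$, the manifold $X$ is the projectivization of $\cO(1)^{b+1}$ over $Q^{n-b}$ or of $\cO(1)^{s+1}\oplus\cO(2)$ over $\PP^{n-s-1}$. A general hyperplane section $Y$ corresponds to a section of this bundle whose zero locus $Q'$ is a smooth quadric or empty. Over $Q'$ and over its complement, $Y$ is a Zariski locally trivial projective bundle. Thus the Hodge--Deligne polynomial of $Y$ has only terms of type $(p,p)$, and $Y$ has no odd cohomology. If the center is empty, then $Y$ is a quadric and the same conclusion holds.
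\end{proof}

\subsection{Covering lines}
We now construct the fibration.

\begin{lemma}\label{lem ray}
Suppose that $\Pic X\neq\Z H$, that \textup{(a)} does not hold, and that $X$ contains a covering line $\ell$ with $j:=-K\cdot\ell\geq m+1$. Then $\ell$ spans an extremal ray. Its contraction $\psi\colon X\to B$ has a general fiber $F$ with $-K_F=jH|_F$, and $b:=\dim B$ satisfies $1\leq b\leq n-j$. Every covering line $\ell'$ that is not contracted by $\psi$ has $-K\cdot\ell'\leq b+1$.
\end{lemma}
\begin{proof}
By the cone theorem, $K+mH$ is negative on some extremal ray $\rho$. Its length is at least $m+1$, so by \ref{R3} all components of non-trivial fibers of its contraction have dimension at least $m$.

Suppose that they all have dimension $m$. Then the contraction is of fiber type and has length $m+1$. A curve realizing the length must be a line, so $K+(m+1)H$ is trivial on $\rho$. By \ref{R4}, the general fiber is a linear $\PP^m$ and (a) holds, a contradiction.

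Hence some component has dimension greater than $m$. For a point $x$ in it, it meets $\Sigma_x(\ell)$ in at least a curve, and $\ell$ spans $\rho$ by \ref{R2}. It follows that $\psi$ is of fiber type and $-K_F=jH|_F$. If $b=0$, then $X$ is Fano of Picard number one and contains a line, so that $\Pic X=\Z H$. If $\dim F=j-1$, then $F$ is linear and (a) holds. Both are excluded, so $1\leq b\leq n-j$. Finally, $\psi$ is finite on $\Sigma_x(\ell')$ by \ref{R2}, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem product}
In the situation of Lemma~\ref{lem ray}, suppose that there is a covering line $\ell'$ with $-K\cdot\ell'=n+1-j$. Then \textup{(b)} holds.
\end{lemma}
\begin{proof}
Since $n+1-j\neq j$, the line $\ell'$ is not contracted by $\psi$. Lemma~\ref{lem ray} gives $b=n-j$. So $F\cong Q^j$ by \ref{R4}, and we have $1\leq b\leq m-1$ and $j\geq3$.

Every cone $\Sigma_x(\ell')$ surjects onto $B$. Thus every point of $X$ lies on a deformation of $\ell'$ that meets $F$. By \cite[Lemma~1.4.5]{BSW92} or \cite[Lemma~3.2]{Occ06}, every curve in $X$ is then numerically equivalent to $\lambda C+\mu\ell'$ with a curve $C\subseteq F$ and $\lambda\geq0$. Intersecting with an ample class from $B$ shows that $\mu\geq0$. So $\ell$ and $\ell'$ span the cone of curves.

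Let $\psi'\colon X\to B'$ be the contraction of $\ell'$. Its fibers map finitely to $B$ and contain the cones $\Sigma_x(\ell')$, so they all have dimension $b$. The general one is a linear $\PP^b$ by \ref{R4}. By \cite[Lemma~2.12]{Fuj87}, the variety $B'$ is smooth and $\psi'$ is a $\PP^b$-bundle.

We may assume that $\ell\subseteq F$. Pull the bundle back along $\ell\to B'$ and write the result as $\PP(\bigoplus\cO(c_i))$ with $\min c_i=0$. The pullback $\xi$ of an ample class on $B$ is nef and relatively ample, and $\xi^{b+1}=0$. This forces all $c_i$ to vanish. The tautological section has degree zero with respect to $\xi$, so it is constant in $\ell\times\PP^b$. Hence $K_{X/B'}\cdot\ell=0$.

The ramification divisor of the finite surjective map $F\to B'$ therefore has degree zero on $\ell$. As $\Pic F\cong\Z$, this map is \'etale, and as $\chi(\cO_F)=1$, it is an isomorphism. Thus $(\psi,\psi')\colon X\to B\times B'$ is finite and birational, hence an isomorphism. We conclude that $X\cong\PP^b\times Q^j$, and $H$ has degree one on the lines of both factors.
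\end{proof}

\subsection{The defect of the fibers}
The last ingredient is a study of the Hessians at one general point.

\begin{lemma}\label{lem defect}
In the situation of Lemma~\ref{lem ray}, suppose that $\df X=0$, that $V=0$, and that $R$ has no conic component. Then $\df F\geq b$.
\end{lemma}
\begin{proof}
We apply Proposition~\ref{prop contact} to a horizontal component $E$ with contact locus $Z$. A line $\ell'$ through a general point of $Z$ is covering and has $-K\cdot\ell'\geq m+1>b+1$, provided that it lies in $Z$. By Lemma~\ref{lem ray}, it is contracted by $\psi$. This has two consequences. First, all horizontal components have the same multiplicity $a=2(j-m)$. Second, $\psi$ contracts each component of $Z$, since two general points of it are joined by a chain of at most two such lines.

Fix a general point $x\in X$, and let $F$ be the fiber through it. Let $A\subseteq T_x^*X$ be the annihilator of $T_xF$, which has dimension $b\geq1$. Let $W$ be the space of linear forms vanishing on the embedded tangent space of $X$ at $x$, and denote by $q_w$ the Hessian of $w\in W$. Then $\det q_w$ is the $a$-th power of a reduced polynomial on $W$. At a general point $w$ of a component of its zero set, $\ker q_w=T_xZ$ is contained in $T_xF$.

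\smallskip\noindent\emph{Step 1: $a=2$ and $j=m+1$.}
Suppose that all horizontal components are of type~(Q), and let $0\neq\beta\in A$. For $w$ as above and general $w'\in W$, the order of $\det q_{w+sw'}$ at $s=0$ equals the corank of $q_w$. Hence $q_{w'}$ is non-degenerate on $\ker q_w$. As $\beta$ vanishes on $\ker q_w$, the vector $q_{w+sw'}^{-1}\beta$ is regular at $s=0$. The rational map $w\mapsto q_w^{-1}\beta$ on $W$ thus has no poles. This is absurd, since it is non-zero and homogeneous of degree $-1$.

So some horizontal component is of type~(L). Its contact locus is linear, so all forms $q_{w'}$ vanish identically on $T_xZ=\ker q_w$. Then $s^{2k}$ divides $\det q_{w+sw'}$, and $k+1=a\geq2k$. This gives $k=1$ and $a=2$.

\smallskip\noindent\emph{Step 2: a larger space of quadrics.}
Let $\cL\subseteq\PP(T_xF)\subseteq\PP(T_xX)$ be the set of directions of the lines through $x$ that are contracted by $\psi$. As $x$ is general, $\cL$ is smooth of pure dimension $j-2=m-1$ \cite[II.3.11]{Kol96}. Let $I$ be the space of all quadratic forms on $T_xX$ that vanish on $\cL$. It contains the forms $q_w$, the squares $\beta^2$ for $\beta\in A$, and every form whose restriction to $T_xF$ is the Hessian of a hyperplane tangent to $F$ at $x$. We claim that the determinant is a square on $I$.

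For $[v]\in\cL$ and $q\in I$, the linear form $q(v,\cdot)$ vanishes on the $m$-dimensional affine tangent space of $\cL$ at $v$. Hence
\[
\mathcal I\,:=\,\big\{([v],q)\in\cL\times I\;\big|\;q(v,\cdot)=0\big\}
\]
is locally defined by $m$ equations, and each of its components has dimension at least $\dim I-1$.

Let $w$ again be a general point of a component of $\{\det q_w=0\}$. The fiber of $\mathcal I$ over $q_w$ is $\cL\cap\PP(\ker q_w)$. It is non-empty because $Z$ is covered by lines. It is also finite. Indeed, $\dim\ker q_w\leq a=2$, and if $\PP(\ker q_w)$ were a line in $\cL$, then $a\geq4$ as in Step~1. Consequently, $q_w$ lies on an irreducible hypersurface in $I$ that is the image of a component of $\mathcal I$.

The determinant vanishes to order at least two along such a hypersurface. In fact, if $([v],q)\in\mathcal I$ and $q'\in I$, then $q'(v,v)=0$, so $s^2$ divides $\det(q+sq')$. Let $J$ be the product of the equations of these hypersurfaces. Then $J^2$ divides $\det$. On the other hand, $J(q_w)$ is a non-zero polynomial on $W$ that vanishes on the reduced hypersurface $\{\det q_w=0\}$, which has degree $m$. So $\deg J\geq m$, and $\det$ is a constant multiple of $J^2$.

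\smallskip\noindent\emph{Step 3: conclusion.}
Let $q\in I$ be non-degenerate and $\beta\in A$. By Step~2,
\[
\det(q+s\beta^2)\,=\,\det q\cdot\big(1+s\,q^{-1}(\beta,\beta)\big)
\]
is a square in $\C[s]$. Hence $q^{-1}$ vanishes identically on $A$. This means that the $b$-dimensional space $q^{-1}(A)$ lies in $T_xF$, and it is then contained in the kernel of $q|_{T_xF}$. By semicontinuity, $q|_{T_xF}$ has corank at least $b$ for all $q\in I$. In particular, this holds for all Hessians of $F$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
In view of Lemma~\ref{lem sufficient}, we may assume that $V=0$. If $\df X>0$, the claims follow from Theorem~\ref{thm BFS}. So let $\df X=0$.

Suppose first that $\Pic X=\Z H$ and write $-K=jH$. Conics have even anticanonical degree, so $R$ has no conic component. By Proposition~\ref{prop contact}, each component of $R$ has multiplicity $2(j-m)>0$. As $R$ has degree $2m$ on the fibers of $\pi$, we find that $j-m$ divides $m$.

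Now suppose that $\Pic X\neq\Z H$ and that (a) does not hold. If $R$ has no conic component, a horizontal component provides a covering line with $-K\cdot\ell\geq m+1$. Lemmas~\ref{lem ray} and~\ref{lem defect} then show that (a) holds after all. So there is a conic component, and Proposition~\ref{prop conic} applies.

If $X$ is conic-connected, we use Theorem~\ref{thm IR}. A Segre product and a hyperplane section of one satisfy (a) via the projection to the smaller factor, so we are in case (c). Otherwise, one of the two lines in Proposition~\ref{prop conic} has anticanonical degree at least $m+1$, and Lemma~\ref{lem product} gives (b).
\end{proof}

\subsection{Low dimensions}
For $n=2$, Theorem~\ref{thm main} is Zak's theorem: $X$ is a plane, is ruled by lines, or is the Veronese surface. For $n=4$ and $n=6$, we combine it with the classification of Fano manifolds of index $n-1$ by Fujita \cite{Fuj90} and of index $n-2$ by Mukai \cite{Muk89}. All varieties are understood as polarized manifolds.

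\begin{cor}\label{cor four}
A fourfold $X$ has $V(X)=0$ if and only if it is fibered over a curve or a surface with a linear space as general fiber, or it is one of $\PP^4$, $Q^4$, a linear section of $\Gr(2,5)$, $\PP^1\times Q^3$, the Veronese variety $v_2(\PP^4)$, and the projection of $v_2(\PP^4)$ from one of its points.
\end{cor}
\begin{proof}
In case (a), the fiber has $j\geq3$ and positive defect, so it is linear by \ref{R4}. In case (c), centers of positive dimension also give fibrations of this kind. If $\Pic X=\Z H$ and $j\geq3$, then $X$ is $\PP^4$, $Q^4$, a cubic, an intersection of two quadrics, or a linear section of $\Gr(2,5)$. All of these have $b_3=0$, and their hyperplane sections have $b_3=0,0,10,4,0$, respectively.
\end{proof}

\begin{cor}\label{cor six}
A sixfold $X$ has $V(X)=0$ if and only if it is one of the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\PP^6$, $Q^6$, $\Gr(2,5)$, the Lagrangian Grassmannian $\LG(3,6)$, or a linear section of the spinor tenfold.
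\item A fibration over a base of dimension $1$, $2$, or $3$ with a linear space as general fiber, or a fibration over a curve whose general fiber is a hyperplane section of $\Gr(2,5)$.
\item $\PP^1\times Q^5$ or $\PP^2\times Q^4$.
\item The blow-up of $\PP^6$ along the empty set, a point, or a line, polarized by the quadrics containing the center.
\end{enumerate}
\end{cor}
\begin{proof}
We take the defects and the degrees of the dual varieties from \cite{Tev05}. Non-linear complete intersections have defect zero. So a non-linear fiber in case (a) is a fivefold of index four that is not a complete intersection. It is thus a hyperplane section of $\Gr(2,5)$, and these have defect one. This accounts for (2)--(4).

If $\Pic X=\Z H$ and $j\geq4$, then $X$ is a complete intersection, $\Gr(2,5)$, or a Mukai manifold of genus $6$, $7$, $8$, or $9$. All of them have $b_5=0$. Among complete intersections, only $\PP^6$ and $Q^6$ have $b_5(Y)=0$. The Grassmannian $\Gr(2,5)$ has positive defect. In genus $6$ we have $b_5(Y)=20$ by \cite{DK19}, and in genus $8$ we have $b_5(Y)=2$ by \cite{Don77}.

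In genus $7$, the manifold $X$ is a linear section of the spinor tenfold, which has defect four. A general seven-dimensional section thus has defect one, and \eqref{eq class} applied to it gives $V(X)=0$. In genus $9$, we have $X=\LG(3,6)$. Its dual is a quartic and $b_6-b_4=1$, so \eqref{eq class} gives $2\dim V\leq3$. Since $V$ is symplectic, it is zero.
\end{proof}

\section{Finite monodromy groups}\label{section finite}
In this section, $n\geq2$ is arbitrary. We prove the following bound and discuss its consequences.

\begin{theorem}\label{thm finite}
Suppose that the monodromy group of $X$ is finite. Then $K_X+tH$ is not pseudoeffective, where $t=n/2$ for even $n$ and $t=(n-9)/2$ for odd $n$.
\end{theorem}

\subsection{An identity for nets of hyperplane sections}
Let $n=2m+1$ and $\df X=0$. Choose general linear subspaces $L_0\subseteq L_1\subseteq L_2$ of $(\PP^N)^\vee$ with $\dim L_k=k$, and let $\cY_k\subseteq X\times L_k$ be the universal hyperplane sections. The \emph{polar curve} $P:=\varphi^{-1}(L_2)\subseteq\cY_2$ is smooth and finite over $L_2$. We put
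\[
d\,:=\,\eta\cdot P=\deg X^\vee,\qquad u\,:=\,(H+\eta)\cdot P,\qquad r\,:=\,\dim V.
\]
For a projective manifold $M$ of dimension $\nu$, let $e(M)$ be its Euler characteristic, and let
\[
v(M)\,:=\,\sum_{p,q}(-1)^{p+q}\,h^{p,q}(M)\,\big(p-\tfrac\nu2\big)^2.
\]
By a formula of Libgober--Wood \cite{LW90}, we have $12\,v(M)=\nu\,c_\nu+2\,c_1c_{\nu-1}$. We abbreviate $e_k:=e(\cY_k)$ and $v_k:=v(\cY_k)$.

\begin{lemma}\label{lem chern}
We have $e_2-3e_1+3e_0=u$ and
\[
12\,(v_2-3v_1+3v_0)\,=\,6e_0-9d+(n+3)u+2K\cdot P.
\]
\end{lemma}
\begin{proof}
Let $t_i$ be the Chern classes of the virtual bundle $T_X-\cO(H+\eta)$ on $\cY_2$. Then $c(\cY_k)$ is the restriction of $(1+\eta)^{k+1}\sum t_i$. For $k=0,1,2$, consider the numbers
\[
\alpha_k\,:=\,t_{n-1+k}\,\eta^{2-k}\qquad\text{and}\qquad\beta_k\,:=\,t_1\,t_{n-2+k}\,\eta^{2-k}.
\]
Expanding, we find $e_0=\alpha_0$, $e_1=\alpha_1+2\alpha_0$, and $e_2=\alpha_2+3\alpha_1+3\alpha_0$. The numbers $c_1c_{\nu-1}$ of $\cY_0,\cY_1,\cY_2$ are
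\[
\beta_0,\qquad\beta_1+2\beta_0+2\alpha_0,\qquad\beta_2+3\beta_1+3\beta_0+3\alpha_1+9\alpha_0.
\]
Hence $e_2-3e_1+3e_0=\alpha_2$ and
\[
12\,(v_2-3v_1+3v_0)\,=\,6\alpha_0+9\alpha_1+(n+1)\alpha_2+2\beta_2.
\]
The curve $P$ is the zero scheme of a section of $\Omega_X(H+\eta)$ on $\cY_2$. As $n$ is odd, this gives $t_n=c_n(T_X(-H-\eta))=-[P]$. Moreover, $t_{n+1}=-(H+\eta)t_n$ and $t_1=-(K+H+\eta)$. So $\alpha_1=-d$, $\alpha_2=u$, and $\beta_2=K\cdot P+u$.
\end{proof}

We now compute the same quantities by Hodge theory. Denote by $C\subseteq H^*(Y,\Q)$ the monodromy invariant part. It is complementary to the vanishing cohomology, which we identify with $V$.

\begin{lemma}\label{lem decomposition}
For $k\leq2$, there is an isomorphism of graded Hodge structures
\[
H^*(\cY_k,\Q)\,\cong\,\big(C\otimes H^*(L_k,\Q)\big)\oplus\IH^{*-(n-1)}(L_k,V).
\]
\end{lemma}
\begin{proof}
We apply the decomposition theorem \cite{Sai88} to $\cY_k\to L_k$. The summands with full support give the right-hand side, and we have to show that there are no others. Over a general point of the discriminant, the fiber has one node with non-zero vanishing cycle. Its cohomology therefore consists of the local invariants in $H^*(Y,\Q)$. This excludes summands supported on a divisor.

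If $k=2$ and some summand is supported at a point, then by Verdier duality there is one in a degree $i\geq n+1$. But all fibers have isolated singularities, so their cohomology in these degrees is that of $Y$. It is exhausted by the constant summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm finite}]
If $n$ is even, then $V=0$. In each case of Theorem~\ref{thm main}, the manifold $X$ is covered by curves on which $K+\frac n2H$ is negative. In case (c), these are the images of general lines in $\PP^n$. If $\df X>0$, the claim follows from Theorem~\ref{thm BFS}. We may thus assume that $n=2m+1$ and $\df X=0$.

As $G$ is finite, $V$ is of Hodge type $(m,m)$ \cite[Exp.~XIX, 3.4]{SGA7}. Let $S_k$ be a smooth projective model of the Galois cover of $L_k$ that trivializes $V$. Then $\IH^i(L_k,V)$ is a direct summand of $H^i(S_k,\Q)\otimes V$. Up to a Tate twist, its Hodge types are thus those of a manifold of dimension $k$.

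For $k=1$, only $\IH^1$ is non-zero. It has dimension $d-2r$, since the $d$ local monodromies are reflections. Its contribution to $v_1$ is $-(d-2r)/4$. For $k=2$, we have $\IH^0=\IH^4=0$. Denote the untwisted Hodge numbers $h^{1,0}$, $h^{2,0}$, and $h^{1,1}$ by $q$, $p$, and $h$. The contributions to $e_2$ and $v_2$ are then $2p+h-4q$ and $2p-2q$, respectively.

The summand $C\otimes H^*(L_k)$ contributes $(k+1)e(C)$ to $e_k$ and $(k+1)v(C)+e(C)v(\PP^k)$ to $v_k$. Here $v(C)$ is formed with $\nu=n-1$, we have $e(C)=e_0-r$, and $v(\PP^k)=0,\frac12,2$ for $k=0,1,2$. Inserting all of this into Lemma~\ref{lem chern}, we obtain
\begin{align}
2p+h-4q\,&=\,u-3d+3r,\label{eq euler}\\
24\,(p-q)\,&=\,24r-18d+(n+3)u+2K\cdot P.\label{eq variance}
\end{align}
By the Lefschetz theorem, $\IH^1(L_2,V)$ injects into $\IH^1(L_1,V)$, so $2q\leq d-2r$. Together with $h\geq0$, equation \eqref{eq euler} yields $2(p-q)\leq u-2d+r$. Substituting this into \eqref{eq variance} and using $u=H\cdot P+d$, we arrive at
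\[
\big(2K+(n-9)H\big)\cdot P\,\leq\,-(n-3)d-12r\,<\,0.
\]
The curve $P$ is a complete intersection of members of the free linear system $|\eta|$ on $\cN$. Every pseudoeffective class on $X$ therefore has non-negative degree on it, and the claim follows.
\end{proof}

\begin{cor}\label{cor NL}
Let $X\subseteq\PP^N$ be a non-uniruled manifold of dimension $n\geq2$ with $n\neq5,7$. Then $G$ is infinite and Zariski dense in the symplectic or orthogonal group of $V$. If $n$ is odd, all rational Hodge classes of degree $n-1$ on a very general hyperplane section are restrictions of Hodge classes on $X$.
\end{cor}
\begin{proof}
The class $K$ is pseudoeffective by \cite{BDPP}. So $G$ is infinite by Theorem~\ref{thm finite} if $n\neq3$. For $n=3$, all manifolds of positive defect and all manifolds in the list of \cite[Proposition~4.2]{Lvo22} are uniruled, which gives the same conclusion. By \cite[\S4.4]{Del80}, an infinite monodromy group is Zariski dense.

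For very general $Y$, the Hodge classes in $V$ form a $G$-stable subspace. If it were all of $V$, the intersection form would be definite and $G$ would be finite. Hence it is zero.
\end{proof}

\subsection{Open problems}
For odd $n$, the manifold $v_2(Q^n)$ has finite monodromy and satisfies $K+\frac n2H\equiv0$. The constant in Theorem~\ref{thm finite} can thus be raised by at most four while remaining an integer.

\begin{problem}
Does Theorem~\ref{thm finite} hold with $t=(n-1)/2$ for odd $n$? This would extend Corollary~\ref{cor NL} to $n=5,7$.
\end{problem}

In even dimensions, the remaining task concerns Fano manifolds. Besides quadrics, the examples with a dual hypersurface include $\LG(3,6)$ and the general hyperplane sections of all manifolds of defect one.

\begin{problem}
Classify the manifolds of even dimension $n\geq8$ with $\Pic X=\Z H$ and $V(X)=0$.
\end{problem}

\end{document}
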